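# Beating the LP Bound for Stable Matchings with Bounded Ties and Lists

Claude

*Autonomous unpublished manuscript*

**Abstract.** For maximum-cardinality stable matching with ties of size at most $L$, the best known approximation ratio is $(3L-2)/(2L-1)$, and the natural LP relaxation cannot give more. We present a randomized algorithm, based on semidefinite programming, with ratio $(3L-2)/(2L-1)-(Ld^{1/L})^{-O(1)}$, where $d$ bounds the length of the preference lists. We also prove that this improvement is optimal up to constants, including the one in the exponent, over the whole range $2\le L\le d$.

## 1 Introduction

An instance of the stable matching problem consists of a bipartite graph $G=(A\cup B,E)$ of *men* and *women*, in which every node ranks its incident edges. Edges of equal rank at a node form a *tie*. An edge *blocks* a matching if each of its ends is unmatched or strictly prefers it to its matching edge. A matching with no blocking edge is *stable*. The algorithm of Gale and Shapley [7] always finds one. When ties and incomplete lists are both present, stable matchings differ in size, and we seek a largest one, denoted by $\mathsf{OPT}$.

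This problem is NP-hard [17], even for lists of length three [9]. It can be approximated within $3/2$ [13, 18, 21]. Dudycz, Manurangsi and Marcinkowski [6] showed that $3/2$ is optimal under strengthenings of the Unique Games Conjecture (UGC).

Better ratios are known when ties have size at most $L$. For $L=2$, Chiang and Pashkovich [3] proved that an algorithm of Huang and Kavitha [8] has ratio $4/3$, which matches the UGC-hardness bound of Yanagisawa [23]. For ties on one side only, Lam and Plaxton [15] obtained $1+(1-1/L)^L$. For ties on both sides, the best known ratio is
$$\rho_L=\frac{3L-2}{2L-1},$$
due to Koenemann, Pashkovich and Tofigzade [14]. The integrality gap of the natural LP is at least $\rho_L$ [10].

### 1.1 Our Contribution

We improve on $\rho_L$ for every list length, and we determine the order of the best possible improvement. Throughout, $2\le L\le d$ and
$$\Lambda=L\,d^{1/L}.$$

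**Theorem 1.** *There is an absolute constant $C$ with the following property. Given an instance with ties of size at most $L$ and lists of length at most $d$, the algorithm of Section 2 returns a stable matching $M$ with*
$$|\mathsf{OPT}|\le\big(\rho_L-\Lambda^{-C}\big)\,|M|.$$
*Its expected running time is polynomial in $d$ and the size of the instance.*

**Theorem 2.** *There are absolute constants $c,C'>0$ such that, on the same instances, it is NP-hard to approximate $|\mathsf{OPT}|$ within $\rho_L-C'\Lambda^{-c}$, whenever this number is at least $1$.*

For fixed $L$ and large $d$, the approximation threshold is therefore $\rho_L-d^{-\Theta(1/L)}$. For unrestricted ties it is $3/2-d^{-\Theta(1)}$. We do not determine the constants in these exponents. Theorem 2 uses the recent proof of the UGC [20]; without that preprint it holds conditionally on the UGC. Theorem 1 does not depend on it.

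Our algorithm runs deferred acceptance with payments, as in Crawford and Knoer [4], and caps the payments by quantiles of a fractional solution. Such quantiles guide the rounding of Teo and Sethuraman [22] and the priorities in [10, 15]. We then perturb the caps by a Gaussian projection, in the spirit of Karger, Motwani and Sudan [11]. The main work is to describe the instances on which the unperturbed caps are nearly tight, and to show that the perturbation gains on all of them.

The reduction follows the long-code framework of [5, 12], with a sparsification step as in bounded-degree vertex cover [1]. For large $L$ it exploits the small vertex boundary of smoothed low-influence functions, a phenomenon that also underlies [16].

## 2 Algorithm for Ties of Size up to $L$ and Lists of Length up to $d$

The *options* of a node $v$ are its edges and the option $\varnothing_v$ of staying single, which is strictly last. We write $f\le_v e$ and $f<_v e$ for weak and strict preference for $e$. We assume $E\neq\emptyset$.

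### 2.1 The relaxation

We use a unit vector $\mathbf 1$ and a vector $x_f$ for each option $f$, with one vector per edge. We maximize $Y=\sum_{e\in E}\|x_e\|^2$ subject to two constraints.

- The vectors of the options of each node are pairwise orthogonal and sum to $\mathbf 1$.
- If $e=ab$, $f<_a e$ and $f'<_b e$, then $\langle x_f,x_{f'}\rangle=0$.

Stable matchings give one-dimensional solutions, so $Y\ge|\mathsf{OPT}|$. As is customary, we ignore the exponentially small errors in solving the program and in sampling Gaussians.

Call a vector $Z$ an *indicator* of *mass* $s$ if $\|Z\|^2=\langle Z,\mathbf 1\rangle=s$. Sums of orthogonal indicators are indicators, and so is $\mathbf 1-Z$. Each $x_f$ is an indicator, and we denote its mass by $y_f$. Put
$$F_v(f)=\sum_{f'\le_v f}x_{f'},\qquad q_v(f)=\sum_{f'\le_v f}y_{f'},\qquad q_v^-(f)=\sum_{f'<_v f}y_{f'}.$$
For $e=ab$, $f<_a e$ and $f'<_b e$, the constraints imply that
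$$\mathbf 1-F_a(f)-F_b(f')\quad\text{and}\quad \mathbf 1-F_a(f)-F_b(f')-x_e\quad\text{are indicators.}\tag{1}$$
In particular, $q_a^-(e)+q_b^-(e)+y_e\le1$.

### 2.2 How men propose and women decide

A system of *caps* assigns a number $c_v(e)\in[0,1]$ to each node $v$ and each edge $e$ at $v$. It is *admissible* if

- $c_v(f)\le c_v(e)$ whenever $f\le_v e$, and
- $c_a(f)+c_b(f')\le1$ whenever $f<_a ab$ and $f'<_b ab$.

Let $Q=\lceil1/\varepsilon\rceil$, with $\varepsilon$ fixed below. A *contract* is a triple $(e,i,j)$, where $e=ab\in E$ and $i,j\ge0$ are integers with
$$i\le\lceil Qc_a(e)\rceil,\qquad j\le\lceil Qc_b(e)\rceil,\qquad i+j\le Q+1.$$
It pays $i/Q$ to $a$ and $j/Q$ to $b$. Each node ranks its contracts first by payment, then by its preference for the edge, and then arbitrarily. Every contract is better than staying single.

Men propose contracts in decreasing order, and each woman keeps the best proposal received so far. By the argument of [7], at termination no contract is preferred by both of its parties to what they hold. The held contracts define a matching $M$ and payments $u_v\in[0,1]$, with $u_v=0$ for unmatched $v$. We call $(M,u)$ the *outcome* of the caps.

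**Lemma 3.** *The outcome of admissible caps has the following properties.*

1. *$M$ is stable, and $\sum_v u_v\le(1+\varepsilon)|M|$.*
2. *Every edge $e=ab$ satisfies $u_a\ge c_a(e)$, or $u_b\ge c_b(e)$, or $u_a+u_b\ge1$.*
3. *If $e=vz$ and $z$ is unmatched, then $v$ is matched and $u_v\ge c_v(e)$.*

*Proof.* For $e=ab$, let $i=Qu_a$ and $j=Qu_b$. If $e$ blocks $M$, admissibility shows that $i$ and $j$ respect the caps of $e$ and that $i+j<Q+2$. Then $(e,i,j)$ is a contract preferred by both parties, which is impossible. Each contract pays at most $1+\varepsilon$ in total, so part 1 follows.

If part 2 fails, both parties prefer the contract $(e,i+1,j+1)$. In part 3, $v$ is matched by stability. If $u_v<c_v(e)$, both parties prefer the contract on $e$ that pays $u_v+1/Q$ to $v$ and nothing to $z$. ∎

### 2.3 The algorithm

Choose sufficiently large absolute constants $C_1,C_2,C_3$, in this order, and set
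$$\eta=\tfrac1{100},\quad t=C_2\sqrt{\ln d},\quad J=\lceil C_1t^2L^5\rceil,\quad \delta=\Lambda^{-C_3},\quad \varepsilon=\delta^4.$$
Since $\ln d\le\Lambda$, both $t$ and $J$ are bounded by fixed powers of $\Lambda$.

**Stage 1.** Solve the relaxation, and compute the outcome $(M_0,u)$ of the caps $q_v(e)$. Let $n=|M_0|$, and let $V_0$ be the set of the $2n$ matched nodes. An edge is *outer* if exactly one of its ends lies in $V_0$. All other edges have both ends in $V_0$.

**Stage 2.** Choose $\kappa$ uniformly from $\{1/J,2/J,\dots,1\}$, and choose a standard Gaussian vector $g$. Put
$$\lambda=2\sqrt\kappa/t,\qquad [Z]=\langle Z,\mathbf 1+\lambda g\rangle .$$
A node $v$ is *lucky* if $|\langle Z,g\rangle|\le t\|Z\|$ for all vectors $Z$ of the forms
$$F_v(f)-\tfrac12\mathbf 1,\qquad F_v(f)-F_v(f'),\qquad \mathbf 1-F_v(f)-F_w(f')\quad(vw\in E).$$
Let
$$\hat c_v(e)=\tfrac12+\eta\Big(\max_{f\le_v e}\big[F_v(f)-\tfrac12\mathbf 1\big]-\tfrac\kappa2\Big).$$
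Define $c'_v(e)$ by the first rule that applies.

- It is $0$ if $v$ is unlucky, or if $v\in V_0$ and $q_v(e)\le\delta$.
- It is $1$ if $v\in V_0$, $q_v(e)\ge1-\delta$, and $v$ strictly prefers $e$ to all its outer edges.
- Otherwise it is $\hat c_v(e)$.

Compute the outcome $(M',u')$ of the caps $c'$.

The algorithm returns the first matching it finds of size at least $Y/(\rho_L-\varepsilon)$. It tests $M_0$ first, and then repeats Stage 2 independently.

### 2.4 Stability of output matching

**Lemma 4.** *The caps of both stages are admissible. Hence the output is stable.*

*Proof.* For Stage 1, use (1). For Stage 2, let $v$ be lucky, and let $Z$ be an indicator of mass $s$ among the vectors tested for $v$. Then
$$\big|[F_v(f)-\tfrac12\mathbf 1]-(q_v(f)-\tfrac12)\big|\le\sqrt\kappa,\qquad |[Z]-s|\le2\sqrt{\kappa s}\le s+\kappa.\tag{2}$$
Thus $|\hat c_v(e)-\frac12|\le2\eta$, and the caps $c'$ are monotone and lie in $[0,1]$.

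Let $f<_a ab$ and $f'<_b ab$. If $c'_a(f)=1$, then $ab$ is not outer, so $b\in V_0$. By (1), $q_b(f')\le\delta$, and therefore $c'_b(f')=0$. The case $c'_b(f')=1$ is symmetric, and the case of a zero cap is trivial. Otherwise the two caps sum to $1-\eta([Z]+\kappa)$ for a tested indicator $Z$ of the first form in (1). This is at most $1$ by (2). ∎

### 2.5 Running time

There are $O(Q^2|E|)$ contracts, and $\Lambda\le d^2$. So each stage takes polynomial time. We show in Section 3.3 that the expected number of repetitions is at most $J/(2\varepsilon)$.

## 3 Analysis

### 3.1 Analytical techniques

We first charge $Y$ to the payments of Stage 1, keeping track of the slack. If the slack is small, the solution consists essentially of outer edges and a graph $H$ of tied edges, of maximum degree $L$. If almost all nodes of $H$ have degree $L$, Stage 2 gains along random walks in $H$. Otherwise it gains at the nodes of smaller degree.

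Constants hidden in $O(\cdot)$ and $\Omega(\cdot)$ do not depend on $L$, $d$ or $C_1,C_2,C_3$. We write $x_+=\max(x,0)$.

### 3.2 Charges

An edge $e$ inside $V_0$ is *open* if $u_v<q_v(e)$ at both ends $v$, and *capped* otherwise. For $v\in V_0$, let $p_v$ be the mass of its outer edges, and let $p'_v$ be the mass of its edges with $q_v(e)\le u_v$. By Lemma 3(3), $p_v\le p'_v\le u_v$. The node $v$ strictly prefers every open edge to every edge counted in $p'_v$.

For $v\in V_0$ and open edges $e=ab$, define
$$\mu_v=u_v-p_v,\qquad m_v(e)=(u_v-q_v^-(e))_+,$$
$$R_v=L\mu_v-\sum_{\text{open }e\ni v}m_v(e),\qquad r_e=m_a(e)+m_b(e)-y_e.$$
We have $m_v(e)\le u_v-p'_v$, and the open edges with $m_v(e)>0$ lie in a single tie of $v$. Hence $R_v\ge L(p'_v-p_v)\ge0$, and so $\sum_vR_v\ge2y(\text{capped})$. Moreover,
$$r_e=(u_a+u_b-1)+\big(1-q_a^-(e)-q_b^-(e)-y_e\big)+(q_a^-(e)-u_a)_++(q_b^-(e)-u_b)_+.\tag{3}$$
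All four terms are nonnegative, by Lemma 3(2) and (1).

**Lemma 5.** *We have*
$$(3L-2+L\varepsilon)\,n\ \ge\ (2L-1)Y+\sum_{e\text{ open}}r_e+\sum_{v\in V_0}\big(\tfrac12R_v+y_{\varnothing_v}\big).$$
*In particular, $Y\le(\rho_L+\varepsilon)n$.*

*Proof.* The definitions give
$$L(1+\varepsilon)n\ge L\sum_vu_v=L\,y(\text{outer})+y(\text{open})+\sum_e r_e+\sum_vR_v,$$
$$2n=y(\text{outer})+2y(\text{open})+2y(\text{capped})+\sum_{v\in V_0}y_{\varnothing_v}.$$
Add $L-1$ times the second line to the first, and use $\frac12\sum_vR_v\ge y(\text{capped})$. ∎

### 3.3 The approximation ratio

The next lemma is proved in Sections 3.4 and 3.5.

**Lemma 6.** *If $Y\ge(\rho_L-\varepsilon)n$, then $\mathbb E_g|M'|\ge(1+4\varepsilon)n$ for at least one value of $\kappa$.*

*Proof of Theorem 1.* The output is stable by Lemma 4, and it has the required size with $C=4C_3$. If $M_0$ is not returned, Lemma 6 applies. Since $V_0$ is a vertex cover, $|M'|\le2n$. Hence each repetition yields $|M'|\ge(1+2\varepsilon)n$ with probability at least $2\varepsilon/J$. In that event Lemma 5 and $\rho_L\ge4/3$ give
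$$\frac Y{|M'|}\le\frac{\rho_L+\varepsilon}{1+2\varepsilon}\le\rho_L-\varepsilon,$$
and the algorithm stops. ∎

### 3.4 Nearly tight instances

For the rest of Section 3, assume $Y\ge(\rho_L-\varepsilon)n$.

An open edge is *top* at $v$ if $v$ strictly prefers no other open edge to it. Let $H$ be the graph on $V_0$ formed by the open edges that are top at both ends. Write $v\sim w$ for adjacency in $H$, and $k_v\le L$ for the degree of $v$ in $H$. Let $f_v$ be a best option among $\varnothing_v$ and the outer edges of $v$, and put $\chi_v=F_v(f_v)$.

**Lemma 7.** *All but $O(L\delta^2n)$ nodes of $V_0$ can be declared* clean *so that the following hold.*

1. *At a clean node $v$, the options that are neither outer nor in $H$ have total mass at most $\delta^2$. If $k_v<L$, then $\mu_v\le\delta^2$.*
2. *If both ends of $e=vw\in H$ are clean, then*
$$u_v+u_w=1+O(\delta^2),\qquad y_e=\mu_v+\mu_w+O(\delta^2),\qquad \|\mathbf 1-\chi_v-\chi_w-x_e\|=O(\delta).$$

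*Proof.* Put
$$\mathrm{err}(v)=y_{\varnothing_v}+R_v+\sum_{\text{open }e\ni v}r_e+\sum_{\text{capped }e\ni v}y_e.$$
By Lemma 5, $\sum_v\mathrm{err}(v)=O(L\varepsilon n)$.

Suppose that $v$ has open edges that are not top at $v$, of total mass $s$. Let $e$ be a top edge at $v$. By (3),
$$s\le q_v^-(e)-p_v\le\mu_v+r_e.$$
Here $q_v^-(e)>u_v$, so $m_v$ vanishes on top edges. The other open edges $f$ satisfy $m_v(f)\le y_f+r_f$. The definition of $R_v$ therefore gives $L\mu_v\le\mu_v+\mathrm{err}(v)$, and so $s\le2\,\mathrm{err}(v)$. Consequently, the open edges outside $H$ have total mass $O(L\varepsilon n)$.

Declare $v$ clean if $\mathrm{err}(v)$ plus the mass of its open edges outside $H$ is at most $\delta^2$. Markov's inequality bounds the number of other nodes. For clean $v$, the definition of $R_v$ gives $L\mu_v\le k_v\mu_v+\delta^2$, which completes part 1.

For part 2, both $q_v^-(e)$ and $\|\chi_v\|^2$ lie in $[p_v,p_v+\delta^2]$, and likewise for $w$. Now apply (1) and (3), with $r_e\le\delta^2$. ∎

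**Lemma 8.** *There is a set $\mathcal E\subseteq V_0$ of size $O(L^4\delta n)$ such that every node of $V_0\setminus\mathcal E$ is clean and has only clean neighbors in $H$. Moreover, for each node $v$ of*
$$D=\{v\in V_0\setminus\mathcal E:\ k_v<L\}$$
*there is a path $v\sim w\sim v'$ with*
$$p_v=\tfrac12+O(L\delta),\qquad p_{v'}=\tfrac12+O(L\delta),\qquad \|\chi_v-\chi_{v'}\|\ge\frac1{2\sqrt L}.$$

*Proof.* Call $v$ *good* if all nodes within distance two of it in $H$ are clean. Only $O(L^3\delta^2n)$ nodes are not good. Let $v$ be good with $k_v<L$. Summing the masses at $v$, and at each $w\sim v$, we get from Lemma 7
$$1-u_v=\sum_{w\sim v}\mu_w+O(L\delta^2),\qquad u_v=(L-1)\mu_w+\sum_{v'\sim w}\mu_{v'}+O(L\delta^2).\tag{4}$$
Sum the second equation over $w$ and substitute the first:
$$(L-1+k_v)\big(u_v-\tfrac12\big)=\frac{L-1-k_v}2+\sum_{w\sim v}\sum_{v'\sim w}\mu_{v'}+O(L^2\delta^2).\tag{5}$$
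In particular, $u_v\ge\frac12-O(L\delta^2)$. On the other hand,
$$\sum_{v\in V_0}(L-k_v)\big(u_v-\tfrac12\big)=L\Big(\sum_{v\in V_0}u_v-n\Big)-\sum_{ab\in H}(u_a+u_b-1)\le L\varepsilon n.\tag{6}$$
The negative terms on the left total $O(L^4\delta^2n)$ in absolute value. So only $O(L^4\delta n)$ nodes have $k_v<L$ and $u_v>\frac12+\delta$. Let $\mathcal E$ consist of these nodes and the nodes that are not good.

For $v\in D$, equation (5) forces $k_v=L-1$, and $\mu_{v'}=O(L\delta)$ whenever $v\sim w\sim v'$. Fix $w\sim v$. By (4), $\mu_w=\frac1{2(L-1)}+O(\delta)$, so $k_w=L$ by Lemma 7. Choose a neighbor $v'\ne v$ of $w$. The estimates for $p_v$ and $p_{v'}$ follow from $u_{v'}=u_v+O(\delta^2)$. Finally, by Lemma 7(2), $\chi_v-\chi_{v'}$ is within $O(\delta)$ of $x_{v'w}-x_{vw}$. The squared norm of this vector is at least $y_{vw}\ge\frac1{2L}$. ∎

### 3.5 The gain of Stage 2

Fix $\kappa$. Let $\mathcal B\subseteq V_0$ consist of $\mathcal E$ and the nodes that are unlucky or have an unlucky neighbor in $G$. A node of $V_0\setminus\mathcal E$ belongs to $\mathcal B$ with probability at most
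$$P_0=O(d^4e^{-t^2/2}).$$
Put $\mathrm{Err}=(L^6\delta+L^2P_0)n$. Then $L^2\,\mathbb E|\mathcal B|+\varepsilon n=O(\mathrm{Err})$.

For $ab\in H$ and $v\in V_0$, define
$$\sigma_{ab}=u'_a+u'_b-1,\qquad \tau_v=\tfrac12+\eta\big([\chi_v-\tfrac12\mathbf 1]-\tfrac\kappa2\big),\qquad h_v=(\tau_v-u'_v)_+.$$
A node $v\in V_0\setminus\mathcal B$ *wants* an outer edge $f$ at $v$ if $u'_v<c'_v(f)$. Let $W_v$ be the mass of the edges that $v$ wants, with $W_v=0$ for $v\in\mathcal B$.

**Lemma 9.** *We have*
$$|M'|-n\ge\frac1L\sum_{e\in H}|\sigma_e|+\frac1L\sum_{v\in D\setminus\mathcal B}\big(u'_v-\tfrac12\big)+\sum_{z\notin V_0}u'_z-O(|\mathcal B|+\varepsilon n),\tag{7}$$
*and $\sum_{z\notin V_0}u'_z\ge(\frac12-2\eta)\sum_vW_v$. For $v\in V_0\setminus\mathcal B$ and $s\ge0$,*
$$\eta\big(s+2\sqrt{\kappa s}\big)\le h_v\quad\Longrightarrow\quad W_v\ge\min(s,p_v)-2\delta.\tag{8}$$

*Proof.* By Lemma 7(1), an edge of $H$ with no end in $\mathcal B$ has cap $1$ at both ends. Lemma 3(2) then gives $\sigma_e\ge0$. At most $L|\mathcal B|$ edges of $H$ remain. So (7) follows from the identity in (6), applied to $u'$, and from $|M'|\ge\sum_vu'_v-2\varepsilon n$.

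If $v$ wants $f=vz$, then Lemma 3(2) gives
$$u'_z\ge\min\{c'_z(f),\,1-u'_v\}\ge\tfrac12-2\eta.\tag{9}$$
The edges at $z$ have total mass at most $1$, which proves the second claim.

For (8), assume $s>0$. The options $f\le_v f_v$ with $q_v(f_v)-q_v(f)<s$ have total mass at least $\min(s,p_v)$. Discard those that are not outer or have $q_v(f)\le\delta$. This loses mass at most $2\delta$. By (2), each remaining $f$ satisfies
$$c'_v(f)\ge\tau_v-\eta[\chi_v-F_v(f)]>\tau_v-h_v=u'_v,$$
so $v$ wants it. ∎

#### Few nodes of small degree

Put $\gamma=e^{-3t^2/(4L)}/(tL^3J)$.

**Lemma 10.** *If $|D|\le\gamma n$, then for some $\kappa$,*
$$\mathbb E|M'|-n\ge\Omega(\gamma n)-O(|D|+\mathrm{Err}).$$

*Proof.* The set $V_0$ contains $n$ men and $n$ women. So $H$ can be completed to an $L$-regular bipartite multigraph by adding edges between nodes of $D\cup\mathcal E$. Let $\mathcal P$ be the transition matrix of its random walk. Put $\theta=1-1/L$ and $p=\frac{L-1}{2L-1}$, so that $p=\theta(1-p)$.

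For $v\notin D\cup\mathcal E$, the sum of $x_e$ over the edges of $H$ at $v$ is within $\delta$ of $\mathbf 1-\chi_v$. Averaging Lemma 7(2) over these edges gives
$$\|(\mathcal P\chi)_v-\theta(\mathbf 1-\chi_v)\|=O(\delta).$$
Let $\psi_v=\chi_v-p\mathbf 1$, so that $\|\psi_v\|\le1$. The average of $\|(\mathcal P\psi)_v+\theta\psi_v\|$ over $V_0$ is then some $\nu=O(\gamma+L^4\delta)$. Since $\mathcal P$ is doubly stochastic, the average of the vectors $\psi_v$ has norm at most $\nu$. For the same reason, the average of $\|(\mathcal P^\ell\psi)_v-(-\theta)^\ell\psi_v\|$ is at most $\ell\nu$ for every $\ell$.

Take a stationary walk $v_0,\dots,v_\ell$ of odd length $\ell=6L+1$. Put
$$\xi=\chi_{v_0}+\chi_{v_\ell}-\mathbf 1,\qquad \bar\xi=\langle\xi,\mathbf 1\rangle.$$
Then $\|\xi\|\le1$ and $\bar\xi+\|\xi\|^2=2\langle\chi_{v_0},\chi_{v_\ell}\rangle$. Averaging over the walk gives
$$\mathbb E\,\bar\xi=-\frac1{2L-1}+O(\nu),$$
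$$\mathbb E\|\xi\|^2\ge1-2p+2p^2-2\theta^\ell-O(L\nu)\ge\tfrac12-2e^{-6}-O(L\nu).$$
Let $\omega=\frac3{2L}$. Since $\frac3{4L}-\frac1{2L-1}\ge\frac1{12L}$ and $L^2\nu$ is small, we obtain $\mathbb E(\bar\xi+\omega\|\xi\|^2)\ge\frac1{15L}$. Always $\bar\xi+\omega\|\xi\|^2\le2\langle\chi_{v_0},\chi_{v_\ell}\rangle\le2$. So with probability at least $\frac1{60L}$, the walk satisfies
$$\bar\xi+\omega\|\xi\|^2\ge\frac1{30L},\qquad\text{and hence}\qquad\|\chi_{v_0}\|,\|\chi_{v_\ell}\|\ge\frac1{60L}.\tag{10}$$
Choose $\kappa$ so that at least a $1/J$ fraction of these walks have $\omega\|\xi\|^2\le\kappa\le\omega\|\xi\|^2+1/J$. Call such a walk *successful* if $\langle\xi,g\rangle\ge t\sqrt\omega\,\|\xi\|$. By the standard lower bound on the Gaussian tail, the expected fraction of successful walks among all walks is $\Omega(\gamma)$. A successful walk satisfies
$$\tau_{v_0}+\tau_{v_\ell}-1=\eta([\xi]-\kappa)\ge\eta\big(\bar\xi+\omega\|\xi\|^2-1/J\big)\ge\frac\eta{60L}.$$

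Discard the walks that use an added edge or have an end in $\mathcal B$. They form an $O(L(|D|+|\mathcal B|)/n)$ fraction of all walks. On any other walk, the alternating sum of the $\sigma_e$ equals $u'_{v_0}+u'_{v_\ell}-1$. So a remaining successful walk has
$$h_{v_0}+h_{v_\ell}+\sum_{e\text{ on the walk}}|\sigma_e|\ge\frac\eta{60L}.$$
If an end $v$ has $h_v\ge\frac\eta{180L}$, apply (8) with $s=(\frac\eta{180L})^2$, and bound $p_v$ by (10). In every case,
$$W_{v_0}+W_{v_\ell}+\sum_{e\text{ on the walk}}|\sigma_e|=\Omega(L^{-2}).$$
Each end of the walk is uniform on $V_0$, and each step is uniform on the $Ln$ edges. Averaging over the walk and over $g$ yields
$$\mathbb E\Big(\sum_vW_v+\frac1L\sum_{e\in H}|\sigma_e|\Big)\ge\Omega(\gamma L^2\cdot L^{-2}n)-O(|D|+\mathbb E|\mathcal B|),$$
where we used the precise form of the success bound, $\Omega\big(e^{-\omega t^2/2}/(tLJ)\big)=\Omega(\gamma L^2)$. Lemma 9 completes the proof. ∎

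#### Many nodes of small degree

**Lemma 11.** *For $\kappa=1/J$, we have $\mathbb E|M'|-n\ge|D|/J-O(\mathrm{Err})$.*

*Proof.* Our constants ensure $\sqrt\kappa\le\frac1{20}$ and $L\delta,\sqrt{P_0}\le\kappa$. Put $\beta_v=\frac12+\frac\eta4$ if $u'_v<\frac15$, and $\beta_v=\frac12-2\eta$ otherwise. We first show that
$$\sum_{z\notin V_0}u'_z\ge\sum_v\beta_vW_v.\tag{11}$$
Fix $z\notin V_0$, and let $s$ be the mass of the edges $vz$ wanted by nodes $v$ with $u'_v<\frac15$. If $s=0$, then (9) suffices for $z$. Otherwise, the best such edge $f$ for $z$ has $q_z(f)\ge s$. By (2) and (9),
$$u'_z\ge\tfrac12+\eta\big(s-\tfrac34\big)\ge\big(\tfrac12+\tfrac\eta4\big)s+\big(\tfrac12-2\eta\big)(1-s).$$
Summing over $z$ proves (11).

Next, every $v\in V_0\setminus\mathcal B$ with $p_v=\frac12+O(L\delta)$ satisfies
$$\beta_vW_v\ge\big(\tfrac12+\tfrac\eta8\big)h_v-O(\kappa).\tag{12}$$
This is trivial if $h_v\le\eta\kappa$. Otherwise apply (8) with $s=(h_v/\eta-\kappa)/2$. If $s\le p_v$, then (12) follows at once. If $s>p_v$, then $W_v\ge\frac12-O(L\delta)$, while (2) gives $\tau_v\le\frac12+\frac\eta{16}$. There are two cases.

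- If $u'_v\ge\frac15$, then $h_v\le0.31$ and $\beta_vW_v\ge0.23$.
- If $u'_v<\frac15$, then $\beta_vW_v\ge\frac14+\frac\eta8-O(L\delta)\ge(\frac12+\frac\eta8)(\frac12+\frac\eta{16})$.

Both imply (12).

Let $\alpha=\eta/(8L)$. For $v\in D$, take the path $v\sim w\sim v'$ of Lemma 8, and put
$$X_v=\tau_v-\tfrac12+\alpha(\tau_{v'}-\tau_v)_+.$$
We have $u'_v\ge\tau_v-h_v$ and $u'_v\ge\tau_{v'}-h_{v'}-|\sigma_{vw}|-|\sigma_{v'w}|$. Use the first inequality if $\tau_{v'}\le\tau_v$, and otherwise combine the two with weights $1-\alpha$ and $\alpha$. This gives
$$u'_v-\tfrac12\ge X_v-h_v-\alpha\big(h_{v'}+|\sigma_{vw}|+|\sigma_{v'w}|\big).$$
Substitute this into (7) for all $v$ in $D'=\{v\in D:v,v'\notin\mathcal B\}$. An edge lies on at most $2L$ of the paths, and a node occurs as $v'$ at most $L^2$ times. So the first sum in (7) pays for the $\sigma$-terms. Each $h_v$ is subtracted with total coefficient at most $\frac1L+L\alpha\le\frac12+\frac\eta8$, which (11) and (12) pay for. Therefore
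$$|M'|-n\ge\frac1L\sum_{v\in D'}X_v-O\big(\kappa|D|+L^2|\mathcal B|+\varepsilon n\big).$$

By Lemma 8, $\tau_{v'}-\tau_v$ is Gaussian with mean $O(L\delta)$ and standard deviation $\Omega(\lambda/\sqrt L)$. Also $\mathbb E\tau_v=\frac12+O(\kappa)$. Hence
$$\frac1L\,\mathbb EX_v\ge\Omega\Big(\frac{\sqrt\kappa}{tL^{5/2}}\Big)-O(\kappa)\ge\big(\Omega(\sqrt{C_1})-O(1)\big)\kappa.$$
Since $\mathbb EX_v^2=O(1)$, Cauchy–Schwarz shows that replacing $D'$ by $D$ changes the expected sum by $O(\sqrt{P_0}\,|D|+L^2|\mathcal E|)$. For large $C_1$ the lemma follows. ∎

*Proof of Lemma 6.* Use Lemma 10 if $|D|$ is at most a sufficiently small constant times $\gamma n$, and Lemma 11 otherwise. For some $\kappa$ we get
$$\mathbb E|M'|-n\ge\big(\Omega(\gamma/J)-O(L^2P_0)-O(L^6\delta)\big)\,n.$$
Since $2\le L\le d$,
$$\frac{L^2P_0}{\gamma/J}=O\big(C_1^2\,d^{19}\,t^5\,e^{-t^2/8}\big).$$
For large $C_2$ this is as small as we wish, uniformly in $d$. Moreover, $e^{-3t^2/(4L)}=(d^{1/L})^{-3C_2^2/4}$, so $\gamma/J$ is at least a fixed negative power of $\Lambda$. For large $C_3$ the gain is therefore at least $4\varepsilon n$. ∎

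## 4 Tightness of the Guarantee

We now prove Theorem 2. The notation of this section is independent of Section 3.

A *unique game* is a bipartite multigraph on $X\cup W$ with a permutation $\pi_e$ of $[R]$ on each edge. A labeling $\ell$ satisfies $e=xw$ if $\ell(x)=\pi_e(\ell(w))$. By [20] and [12, Section 3], for every $\zeta>0$ there is an $R$ for which the following cases are NP-hard to distinguish, even when all nodes of $W$ have the same degree.

- **Yes:** some labeling satisfies all edges at a $1-\zeta$ fraction of the nodes of $W$.
- **No:** no labeling satisfies more than a $\zeta$ fraction of the edges.

### 4.1 The gadget

Fix $0<\delta\le\frac12$. We use two settings, where $C_4$ is a large absolute constant:

- **(a)** $m=1$ and $\beta=\delta^{C_4L}$;
- **(b)** $L\ge\delta^{-15}$, $m=\lceil\delta(L-1)\rceil$ and $\beta=\delta^2$.

The alphabet $\Sigma$ has symbols $j^+,j^-$ of signs $+1,-1$ for $1\le j<L$. It also has $m$ symbols of sign $0$, one of which is called $\circ$. Put $s=m/|\Sigma|$. Let $P_0$ be the identity, and let $P_j$ be the cycle $j^+\to j^-\to\circ\to j^+$. These permutations act coordinatewise on $\Sigma^R$.

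The Markov kernel
$$T(\omega,\omega')=\frac{1+\operatorname{sgn}\omega\cdot\operatorname{sgn}\omega'}{|\Sigma|}$$
is symmetric, with nonzero eigenvalues $1$ and $1-s$. It never moves between opposite signs. We also write $T$ for its $R$-th tensor power.

All expectations over $\Sigma^R$ are uniform. We write $\mathrm{Inf}_r^{\le k}(f)$ for the squared norm of the part of $f$ that has degree at most $k$ and involves coordinate $r$. It is convex in $f$, and $\sum_r\mathrm{Inf}_r^{\le k}(f)\le k$ if $0\le f\le1$.

**Lemma 12.** *In both settings there are $k$ and $\tau>0$, independent of $R$, with the following property. Let $f,g:\Sigma^R\to[0,1]$ satisfy $\langle g,Tf\rangle\le\beta$ and $\max_r\mathrm{Inf}_r^{\le k}(f)<\tau$. Then some $\varphi:\Sigma^R\to[0,1]$ satisfies*
$$\mathbb E\,f(1-\varphi)+\mathbb E\,g\varphi+\mathbb E\max_j|\varphi\circ P_j-\varphi|=O(\delta).$$

*Proof.* **Setting (a).** Let $Z_1,Z_2$ be standard Gaussians with correlation $1-s$. Define $a$ by $\Pr[Z_1\ge a]=\delta$, and put $\Gamma=\Pr[Z_1\le-a,\ Z_2\ge a]$. Theorem 3.1 of [5], applied with error $\Gamma/2$, provides $k$ and $\tau$ such that the influence bound and $\mathbb Ef,\mathbb Eg\ge\delta$ imply $\langle g,Tf\rangle\ge\Gamma/2$.

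Write $Z_2=(1-s)Z_1+\sqrt{2s-s^2}\,Z_3$ with $Z_3$ independent of $Z_1$. The event $\{-a-1\le Z_1\le-a,\ Z_3\ge(2a+1)/\sqrt s\}$ shows that $\Gamma\ge\delta^{O(L)}>2\beta$. So $\mathbb Ef<\delta$ or $\mathbb Eg<\delta$, and we take $\varphi\equiv0$ or $\varphi\equiv1$, respectively.

**Setting (b).** Here $\delta/3\le s\le\delta$. Put $h=Tf$ and $\varphi=\min(1,h/\delta)$. Then $\mathbb Eg\varphi\le\beta/\delta=\delta$. For $f'=f\cdot1_{\{h<\delta\}}$, positive semidefiniteness of $T$ gives
$$(\mathbb Ef')^2\le\langle f',Tf'\rangle\le\langle f',h\rangle\le\delta\,\mathbb Ef'.$$
Hence $\mathbb Ef(1-\varphi)\le\delta$. It remains to show that $\max_j|h\circ P_j-h|\le2\delta^2$ with probability $1-O(\delta)$.

The function $h$ is a multilinear polynomial in the signs $z_r=\operatorname{sgn}\omega_r$. Its monomials $h_I$, $I\subseteq[R]$, satisfy $\sum_I(1-s)^{-2|I|}\|h_I\|^2\le1$. Therefore
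$$\sum_I|I|^i\|h_I\|^2=O(\delta^{-i})\qquad(i=1,2,4).\tag{13}$$
Fix $j\ge1$, and let $\Delta_r=\operatorname{sgn}(P_j\omega_r)-z_r$. Then $\mathbb E\Delta_r=0$ and $\mathbb E\Delta_r^2=\frac3{L-1}\mathbb Ez_r^2$. Given $z$, the $\Delta_r$ are independent, bounded by $2$, and nonzero with probability at most $1/m$. Put
$$\bar\Delta_r=\mathbb E[\Delta_r\mid z_r],\qquad A_j=\sum_r(\Delta_r-\bar\Delta_r)\,\partial_rh(z).$$

Telescoping twice expresses $h_I(z+\Delta)-h_I(z)-\sum_r\Delta_r\partial_rh_I(z)$ as a sum of $\binom{|I|}2$ products. Each has two factors of the form $\Delta_r$, and its other factors are of the form $z_r$ or $z_r+\Delta_r$. So each has norm $\frac3{L-1}\|h_I\|$. Also $\|\sum_r\bar\Delta_r\partial_rh_I\|=O(|I|/m)\|h_I\|$. Contributions of different sets $I$ are orthogonal, because every factor has mean zero. By (13),
$$\|h\circ P_j-h-A_j\|^2=O(L^{-2}\delta^{-4}).$$
Thus all these differences are at most $\delta^2$ in absolute value, except with probability $O(L^{-1}\delta^{-8})=O(\delta)$.

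Next, we can choose $k$ and $\tau$ so that $\sum_r\mathbb E(\partial_rh)^4\le L^{-2}$. To see this, split $h=h^{\le k}+h^{>k}$ by degree. Since $|\partial_rh|\le1$,
$$(\partial_rh)^4\le16(\partial_rh^{\le k})^4+4(\partial_rh^{>k})^2.$$
By (13), the second terms have total expectation $O(\delta^{-2}/k)$. Bonami's inequality $\mathbb EF^4\le9^k(\mathbb EF^2)^2$ holds for multilinear polynomials $F$ of degree at most $k$ in the $z_r$ [19, Section 9.1]. It bounds the total expectation of the first terms by $O(9^k\tau/\delta)$. Take $k$ large and then $\tau$ small.

Finally, $V=\sum_r(\partial_rh)^2$ has mean $O(1/\delta)$. So $V\le\delta^{-2}$ except with probability $O(\delta)$, and this event depends only on $z$. On it,
$$\mathbb E[A_j^4\mid z]=O\Big(\frac{V^2}{m^2}+\sum_r(\partial_rh)^4\Big)=O\Big(L^{-2}\delta^{-6}+\sum_r(\partial_rh)^4\Big).$$
Markov's inequality and a union bound over $j$ give $\Pr[\max_j|A_j|>\delta^2]=O(\delta+L^{-1}\delta^{-14})=O(\delta)$. ∎

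### 4.2 The instance

Take a unique game with $\zeta<\min\{\delta,\delta\tau^2/(4k)\}$, and put $U=W\times\Sigma^R$. Define a distribution $\mathcal D$ on $U\times U$ as follows. Choose $x\in X$ proportionally to its degree, and two independent uniform edges $e=xw$ and $e'=xw'$. Choose a uniform $\omega\in\Sigma^R$, and let $\omega'$ be one $T$-step from $\omega$. Output
$$\big((w,\omega\circ\pi_e),\ (w',\omega'\circ\pi_{e'})\big).$$
We regard $\mathcal D$ as a weighted bipartite graph.

By [2, Theorem 1.1], we can compute in polynomial time a reweighted subgraph $G_0$ with $O(|U|/(\beta\delta)^2)$ edges, in which every cut has between $1$ and $1+\beta\delta$ times its original weight. For sets $U_A,U_B$ on opposite sides,
$$2\mathcal D(U_A\times U_B)=\mathrm{cut}(U_A)+\mathrm{cut}(U_B)-\mathrm{cut}(U_A\cup U_B).$$
The same identity holds in $G_0$. Hence
$$\text{if no edge of }G_0\text{ joins }U_A\text{ and }U_B,\text{ then }\mathcal D(U_A\times U_B)\le\beta\delta.\tag{14}$$
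All but $\delta|U|$ nodes of $G_0$ have degree $O(\beta^{-2}\delta^{-3})$. Call these nodes *light*.

Let $K=\lceil1/\delta\rceil$ and $b=\lceil3K/\delta^2\rceil$. Color $[b]\times[b]$ with $K$ *levels* so that every product of two sets of size at least $\delta b$ contains all levels. A random coloring fails with probability at most $4^bKe^{-\delta^2b^2/K}<1$, so a suitable one can be found in constant time.

The instance has one *core* man and one *core* woman for each element of $U\times[b]$. Put $N=b|U|$. There are three kinds of edges.

- **Tie edges** join man $((w,\omega),\alpha)$ to the women $((w,P_j\omega),\alpha)$, for $0\le j<L$.
- **Conflict edges** join man $(u,\alpha)$ to woman $(u',\alpha')$ whenever $uu'$ is an edge of $G_0$ with light ends, unless they already share a tie edge. The level of such an edge is that of $(\alpha,\alpha')$.
- **Pendant edges** join each core person to a private new neighbor.

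Each core person ranks all tie edges first, in one tie. The conflict edges follow in strict order, and the pendant edge is last. Men prefer lower levels and women prefer higher levels, with an arbitrary order inside each level. Ties have size at most $L$, and lists have length at most
$$L+1+O(\beta^{-2}\delta^{-6}).\tag{15}$$

### 4.3 The gap

**Lemma 13.** *In the Yes case, $|\mathsf{OPT}|\ge\big(\frac{3-s}2-\delta\big)N$.*

*Proof.* Suppose that all edges at $w$ are satisfied, and let $r=\ell(w)$. Match the core persons $((w,\omega),\alpha)$ as follows. Men with $\omega_r=j^+$ use $P_j$, and men with $\omega_r$ of sign $0$ use $P_0$. This matches exactly the women whose $r$-th symbol has sign $-1$ or $0$. The men of sign $-1$ and the women of sign $+1$ take their pendant edges. For every other $w$, match all core persons by $P_0$.

A blocking edge would have to join a core man and a core woman who both use pendant edges. No $P_j$ maps a negative symbol to a positive one, so no tie edge does this. A conflict edge between two such persons arises from two satisfied edges of the game. Their signs are then those of $\omega_{\ell(x)}$ and $\omega'_{\ell(x)}$, which are never opposite. So the matching is stable. Its size is at least $N+(1-\zeta)\frac{1-s}2N$. ∎

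**Lemma 14.** *In the No case, $|\mathsf{OPT}|\le(1+O(\delta))N$.*

*Proof.* A stable matching $M$ matches every core person, because of the pendant edges. So $|M|=N+n_0$, where $n_0$ core men and $n_0$ core women use pendant edges. Let $n_i$ be the number of conflict edges of level $i$ in $M$, for $1\le i\le K$. Fix a level $i$ with $n_i\le\delta N$.

Let $S_A$ be the set of core men who use a pendant edge or a level above $i$. Let $S_B$ be the set of core women who use a pendant edge or a level below $i$. Let $U_A$ and $U_B$ be the sets of light nodes with at least $\delta b$ copies in $S_A$ and $S_B$, respectively. All but $2\delta N$ members of $S_A$ are copies of nodes of $U_A$, and likewise for $S_B$.

An edge of $G_0$ between $U_A$ and $U_B$ would give a tie edge or a level-$i$ edge between $S_A$ and $S_B$. That edge would block $M$. So (14) applies.

For $x\in X$, let $f_x(\omega)$ be the fraction of edges $e=xw$ with $(w,\omega\circ\pi_e)\in U_A$. Define $g_x$ from $U_B$ in the same way. Weighting $x$ by degree, we have $\mathbb E_x\langle g_x,Tf_x\rangle\le\beta\delta$. Thus $\langle g_x,Tf_x\rangle\le\beta$ for all but a $\delta$ fraction of the $x$.

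At most a $\delta$ fraction of the $x$ have a coordinate $r$ with $\mathrm{Inf}_r^{\le k}(f_x)\ge\tau$. Otherwise, label each such $x$ by such an $r$. By convexity, for at least a $\tau/2$ fraction of its edges $e=xw$, the coordinate $\pi_e^{-1}(r)$ has degree-$k$ influence at least $\tau/2$ on $1_{U_A}(w,\cdot)$. Each $w$ has at most $2k/\tau$ coordinates of such influence; label it by a random one. In expectation this satisfies at least a $\delta\tau^2/(4k)>\zeta$ fraction of the edges, a contradiction.

Lemma 12 therefore gives a function $\varphi_x$ for all but a $2\delta$ fraction of the $x$. Put $\varphi_x=0$ for the others. Let $\varphi(w,\omega)$ be the average of $\varphi_x(\omega\circ\pi_e^{-1})$ over the edges $e=xw$ at $w$. The maps $P_j$ commute with permutations of coordinates, so averaging gives
$$\mathbb E\,1_{U_A}(1-\varphi)+\mathbb E\,1_{U_B}\varphi+\mathbb E\max_j|\varphi(w,P_j\omega)-\varphi(w,\omega)|=O(\delta),\tag{16}$$
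where the expectations are uniform on $U$.

Give each core person $(u,\alpha)$ the value $\varphi(u)$. The two sides have equal total value. Remove the pairs that $M$ matches by tie edges. By (16), the remaining totals differ by $O(\delta N)$.

The remaining men include $S_A$, so by (16) their total is at least
$$n_0+\sum_{i'>i}n_{i'}-O(\delta N).$$
The remaining women either lie in $S_B$ or use a level at least $i$, so their total is at most
$$\sum_{i'\ge i}n_{i'}+O(\delta N).$$
Hence $n_0\le n_i+O(\delta N)=O(\delta N)$. ∎

*Proof of Theorem 2.* By Lemmas 13 and 14, it is NP-hard to approximate within $\frac{3-s}2-O(\delta)$. By taking $C'$ large, we may assume that $\Lambda$ exceeds any given absolute constant.

Suppose first that $d^{1/L}\ge\sqrt\Lambda$. Use setting (a), in which $\frac{3-s}2=\rho_L$. The bound (15) is at most $\delta^{-C_5L}$ for an absolute constant $C_5$. So we may take $\delta=d^{-1/(C_5L)}\le\Lambda^{-1/(2C_5)}$.

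Otherwise $L\ge\sqrt\Lambda$. Use setting (b) with $L'=\lfloor L/2\rfloor$ in place of $L$, and with $\delta=L'^{-1/15}=O(\Lambda^{-1/30})$. The bound (15) is $L'+O(L'^{2/3})\le d$, and $\frac{3-s}2\ge\rho_L-\delta$.

In both cases the hardness factor is at least $\rho_L-O(\Lambda^{-c})$ for an absolute constant $c>0$. ∎
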